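\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the central limit theorems for\\
local empirical processes near boundaries of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einmahl and Khmaladze proved two uniform central limit theorems for the
empirical process in a shrinking neighborhood of the boundary of a convex
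body, one under bracketing conditions and one for Vapnik--Chervonenkis
classes. We give a single short proof of both, under the original
assumptions. The local Steiner formula is replaced by a comparison of
surface measures through the metric projection. The maximal inequalities
and the bracketing central limit theorem are replaced by one elementary
inequality, which we prove and then apply along one chain.
\end{abstract}

\section{Introduction}\label{sec1}

Consider independent random vectors $X_1,\dots,X_n$ in $\R^d$ with common
law $P$ and Lebesgue density $p$, and let $\Psi_n(D)$ count those that fall
in the Borel set $D$. Fix a convex body $K$, that is, a compact convex set
with non-empty interior, and denote by $\cV_\eps$ the set of points within
distance $\eps$ of $\partial K$. Given positive numbers $\eps_n$ with
\begin{equation}\label{growth}
\eps_n\to0\quad\text{and}\quad n\eps_n\to\infty,
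\end{equation}
put $a_n=P(\cV_{\eps_n})$ and $k=k_n=na_n$. Thus $k$ is the expected number
of observations near the boundary. The \emph{local empirical process} is
\[
z_n(A)=\frac{\Psi_n(A)-nP(A)}{\sqrt k},\qquad A\in\cA_n,
\]
where $\cA_n$ is a non-empty class of Borel subsets of $\cV_{\eps_n}$.
Typically, $\cA_n$ consists of symmetric differences $K'\triangle K$ with
$K'$ close to $K$.

Einmahl and Khmaladze \cite{EK11} showed that $z_n$ converges to a Brownian
motion indexed by the derivatives, in the sense of \cite{K07}, of the sets
in $\cA_n$. Their argument reduces this to four substantial results. The
limit of the magnified law of the observations is taken from Khmaladze and
Weil \cite{KW08}, where it is derived from a local Steiner formula. The
bracketing case uses the maximal inequality of \cite[Lemma 19.34]{V98} and
the central limit theorem of \cite[Theorem 2.11.9]{VW96}. The
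Vapnik--Chervonenkis (VC) case is treated separately, by conditioning on
$\Psi_n(\cV_{\eps_n})$ and applying an exponential inequality of Alexander
\cite{A84}. The later papers \cite{KW14,BE22} also rest on the local Steiner
formula, and we know of no other proof of these limit theorems.

Our aim is to prove both theorems without any of these four results. There
are two observations. First, the surface measure of a parallel body of $K$,
carried to the normal bundle of $K$, is \emph{larger} than that of $K$ for
an outer parallel body and \emph{smaller} for an inner one. Convergence in
total variation therefore follows from convergence of the surface areas, and
curvature plays no part. Second, one symmetrization inequality for the
modulus of continuity of $z_n$ serves for finite classes and for VC classes.
It bounds every link of a chain that is stopped when the links contain about
$\sqrt k$ observations. The two theorems then differ only in the choice of
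nets and in the last link. From empirical process theory we quote only
Sauer's lemma and the usual criterion for weak convergence in $\ell^\infty$.

Most of the individual devices are known. The truncated chain, and the
random construction of nets in a VC class, are those of Dudley \cite{D78}.
Massart and N\'ed\'elec \cite[Appendix]{MN06} give elementary maximal
inequalities for sets, by one method for brackets and by another for VC
classes. Our Lemma~\ref{lem2} combines the double sample of Vapnik and
Chervonenkis \cite{VC71} with the offset symmetrization of Liang, Rakhlin
and Sridharan \cite{LRS15} and Zhivotovskiy and Hanneke \cite{ZH18}. On the
geometric side, comparing surface areas by projection is classical, the
lower bound we use for the area of an inner parallel body appears in Larson
\cite{L16}, and Rai\v{c} \cite{R19} applies the coarea formula to the signed
distance from a convex set. What we add is the one-sided comparison as a
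route to total variation convergence, and the reduction of both theorems to
a single estimate.

Section~\ref{sec2} briefly recalls where the theorems are used, and
Section~\ref{sec3} sets up the geometry. The results are stated in
Section~\ref{sec4} and proved in Section~\ref{sec5}.

\section{Statistical motivation}\label{sec2}

When the unknown parameter is a set $K$, a nearby candidate $K'$ is compared
with $K$ through the observations in $K'\triangle K$. This is so for the
likelihood ratio in change set problems \cite[Section 2]{EK11}. It is also
so for the excess mass and minimum volume estimators of a density level set,
whose limit laws were found by Berthet and Einmahl \cite{BE22} with $\eps_n$
of order $n^{-1/3}$. Both kinds of entropy condition occur in these
problems: ellipsoids form a VC class, whereas planar convex sets call for
brackets.

\section{Some geometry and differentiability of sets}\label{sec3}

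We recall the framework of \cite{K07,EK11}. Write $\mu_d$ for Lebesgue
measure, $\nu$ for $(d-1)$-dimensional Hausdorff measure and $B_r(z)$ for
the closed ball of radius $r$ about $z$. Let $d_s(z)$ be the signed distance
from $z$ to $\partial K$, positive outside $K$. The \emph{skeleton} $S_K$
consists of the points with more than one nearest point in $\partial K$; it
lies in $K$ and is a Lebesgue null set. The \emph{normal bundle} $\Nor(K)$
consists of the pairs $(x,u)$ with $x\in\partial K$ and $u$ an outer unit
normal of $K$ at $x$. Every $z\notin S_K\cup\partial K$ has a unique nearest
point $\Pi(z)\in\partial K$, and
\[
z=\Pi(z)+d_s(z)u(z)\quad\text{with }(\Pi(z),u(z))\in\Nor(K).
\]
The null set $S_K\cup\partial K$ almost surely contains no observation, so
we delete it from $\cV_\eps$ and from all subsets of $\cV_\eps$. The
\emph{local magnification map}
\[
\tau_\eps(z)=\bigl(\Pi(z),u(z),d_s(z)/\eps\bigr)
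\]
is then a one-to-one Borel map from $\cV_\eps$ into the cylinder
$\Sigma=\Nor(K)\times[-1,1]$. In particular, it takes Borel sets to Borel
sets.

Since $\nu$-almost every boundary point has only one outer normal
\cite[Section 2.2]{S93}, the formula
\[
\vartheta(H)=\nu(H_0),\qquad H_0=\{x:(x,u)\in H\text{ for some }u\},
\]
defines a measure on $\Nor(K)$, the first support measure. Let
$M=\vartheta\times\mu_1$ on $\Sigma$. A Borel set $B\subset\Sigma$ is a
\emph{derivative} of a sequence of sets $A_n\subset\cV_{\eps_n}$ if
$M(\tau_{\eps_n}A_n\triangle B)\to0$.

The density is assumed to have one-sided boundary values in the following
sense. There are bounded Borel functions $p_+,p_-\ge0$ on $\partial K$ such
that, with $q(x,u,s)=p_+(x)$ for $s>0$ and $q(x,u,s)=p_-(x)$ for $s\le0$,
\begin{equation}\label{dens}
\frac1\eps\int_{\cV_\eps}\bigl|p(z)-q(\tau_\eps(z))\bigr|\dd\mu_d(z)\to0
\qquad\text{as }\eps\to0.
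\end{equation}
Define $M_p$ by $\mathrm{d}M_p=q\dd M$.

We shall use two general facts. The first is that the metric projection onto
a convex body is $1$-Lipschitz \cite[Section 1.2]{S93}, and so does not
increase $\nu$. For convex bodies $K'\subset K''$, the projection onto $K'$
maps $\partial K''$ onto $\partial K'$, whence
$\nu(\partial K')\le\nu(\partial K'')$. The second is the coarea formula
\cite[Section 3.4]{EG92}: if $f$ is Lipschitz and $\|\nabla f\|=1$ almost
everywhere, then, for Borel sets $E$,
\begin{equation}\label{coarea}
\mu_d(E)=\int_{\R}\nu\bigl(E\cap\{f=t\}\bigr)\dd t.
\end{equation}
It applies to $f=d_s$, which is $1$-Lipschitz and changes at unit rate along
the segment from $z$ to $\Pi(z)$.

\section{Main results}\label{sec4}

Assume that $M_p(\Sigma)>0$, and abbreviate $\tau_{\eps_n}$ to $\tau_n$. For
Borel sets $C\subset\Sigma$, put
\[
v_n(C)=z_n(\tau_n^{-1}C),\qquad
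Q_n(C)=\frac{P(\tau_n^{-1}C)}{a_n},\qquad
Q(C)=\frac{M_p(C)}{M_p(\Sigma)}.
\]
Distances between subsets of $\Sigma$, and between subsets of
$\cV_{\eps_n}$, are measured by
\[
\rho(C,C')=Q(C\triangle C')^{1/2}\quad\text{and}\quad
\rho_n(A,A')=\bigl(P(A\triangle A')/a_n\bigr)^{1/2}.
\]
Let $\cB_n=\{\tau_nA:A\in\cA_n\}$. Let $\cB$ be the class of derivatives of
sequences $A_n\in\cA_n$, with one representative chosen from each class of
$M$-almost equal sets. We assume that
\begin{equation}\label{approx}
(\cB,\rho)\text{ is totally bounded}\quad\text{and}\quad
\sup_{B_n\in\cB_n}\inf_{B\in\cB}\rho(B_n,B)\to0.
\end{equation}
Since $q$ is bounded, each $B\in\cB$ satisfies
$\inf_{B_n\in\cB_n}\rho(B_n,B)\to0$, and total boundedness makes this
uniform in $B$. Hence the Hausdorff distance $\gamma_n$ between $\cB_n$ and
$\cB$, with respect to $\rho$, tends to $0$.

The \emph{central limit theorem} of \cite{EK11} consists of two statements:
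\begin{itemize}
\item[(a)]
$\sup\{|v_n(B_n)-v_n(B)|:B_n\in\cB_n,\ B\in\cB,\ \rho(B_n,B)\le\gamma_n\}\to0$
in probability;
\item[(b)]
$\{v_n(B):B\in\cB\}$ converges weakly in $\ell^\infty(\cB)$ to a centered
Gaussian process $W$ with $\E W(B)W(B')=Q(B\cap B')$ and with bounded,
uniformly $\rho$-continuous paths.
\end{itemize}
Weak convergence is meant in the sense of \cite{VW96}. We keep the
convention of \cite{EK11} that the suprema which occur are measurable. As
usual in VC theory, this includes suprema involving two independent samples.

The geometry enters only through the following lemma, which is known from
\cite{KW08,EK11} and is proved afresh below.

\begin{lemma}\label{lem1}
Under \eqref{growth} and \eqref{dens}, we have $a_n\to0$, $k_n\to\infty$ and
\[
\beta_n:=\sup_C|Q_n(C)-Q(C)|\to0,
\]
where $C$ runs through the Borel subsets of $\Sigma$.
\end{lemma}

An \emph{$x$-bracket} is a family
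$\{A:\underline A\subset A\subset\overline A\}$ whose endpoints
$\underline A\subset\overline A$ are Borel subsets of $\cV_{\eps_n}$ with
$\rho_n(\underline A,\overline A)\le x$. Let $N_{[\,],n}(x)$ and
$\tilde N_{[\,],n}(x)$ be the least numbers of $x$-brackets needed to cover
$\cA_n$ and $\tau_n^{-1}\cB=\{\tau_n^{-1}B:B\in\cB\}$, respectively. The
next two results are Theorems 1 and 2 of \cite{EK11}.

\begin{theorem}\label{th1}
Assume \eqref{growth}, \eqref{dens}, \eqref{approx} and
\begin{equation}\label{ent}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int_0^\delta
\Bigl(\sqrt{\log N_{[\,],n}(x)}+\sqrt{\log\tilde N_{[\,],n}(x)}\Bigr)\dd x=0.
\end{equation}
Then \textup{(a)} and \textup{(b)} hold.
\end{theorem}

The \emph{traces} of a class on a finite set are the intersections of its
members with that set. Its \emph{VC index} is the least $t$ such that it has
fewer than $2^t$ traces on every set of $t$ points. By Sauer's lemma
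\cite{S72}, a class of index $t$ has at most
$\sum_{j<t}\binom mj\le(m+1)^{t-1}$ traces on any set of $m$ points.

\begin{theorem}\label{th2}
Assume \eqref{growth}, \eqref{dens} and \eqref{approx}. Suppose that the VC
indices of $\cB$ and of all the classes $\cA_n$ are bounded by some
$r\in\mathbb N$. Then \textup{(a)} and \textup{(b)} hold.
\end{theorem}

Both theorems come from bounds on the modulus of continuity
\[
\omega_n(\cF,\sigma)=
\sup\{|z_n(A)-z_n(A')|:A,A'\in\cF,\ \rho_n(A,A')\le\sigma\}.
\]

\begin{lemma}\label{lem2}
Let $L\ge1$ and $r\ge0$. Let $\cF$ be a class of Borel subsets of
$\cV_{\eps_n}$ that has at most $L(m+1)^r$ traces on any set of $m$ points,
for every $m\ge0$. Then, for all $\sigma>0$,
\[
\E\,\omega_n(\cF,\sigma)\le12\sigma\sqrt h+\frac{8h}{\sqrt k},
\qquad\text{where }h=\log(2L)+r\log(2k+1).
\]
In particular, $h=\log(2L)$ will do for a class of at most $L$ sets.
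\end{lemma}

\begin{lemma}\label{lem3}
Let $\cC_n=\cA_n\cup\tau_n^{-1}\cB$. Under the assumptions of either theorem,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E\,\omega_n(\cC_n,\delta)=0.
\]
\end{lemma}

\begin{remark}
Lemma~\ref{lem2} counts traces only on the observations near $\partial K$.
For this reason $\log k$ appears in it, rather than $\log n$, and $k$ may
tend to infinity arbitrarily slowly without any need for conditioning.
\end{remark}

\begin{remark}
The proof gives (a) in mean, and with $\gamma_n$ replaced by any sequence
that tends to $0$.
\end{remark}

\begin{example}
The comparison behind Lemma~\ref{lem1} is easy to see for the unit square.
Carry the length measure of the curve $\{d_s=t\}$ to $\Nor(K)$. For $t>0$,
the result is $\vartheta$ plus a mass $2\pi t$ that sits over the four
corners. For $-1/2<t<0$, it is $\vartheta$ with the mass within distance
$|t|$ of the corners removed, a loss of $8|t|$. In each case the difference
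from $\vartheta$ has one sign, so its total variation is the difference of
the two perimeters.
\end{example}

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem1}]
Choose the origin and $b>0$ so that $B_b(0)\subset K$. For $0<|t|<b$, the
parallel body $K_t=\{d_s\le t\}$ equals $K+B_t(0)$ if $t>0$, and
$\{z:B_{|t|}(z)\subset K\}$ if $t<0$. It is a convex body with boundary
$\{d_s=t\}$. Define a measure $\vartheta_t$ on $\Nor(K)$ by
\[
\vartheta_t(H)=\nu(H_t),\qquad
H_t=\{z\in\partial K_t\setminus S_K:(\Pi(z),u(z))\in H\}.
\]
If $t>0$, then $H_t=\{x+tu:(x,u)\in H\}$, and the projection onto $K$ maps
$H_t$ onto $H_0$. If $t<0$ and $z\in H_t$, then $z$ is at distance $|t|$ from
$\Pi(z)\in H_0$, and no point of $K_t$ is closer than that to $\partial K$.
Thus $z$ is the projection of $\Pi(z)$ onto $K_t$, and the projection of
$H_0$ onto $K_t$ covers $H_t$. As projections do not increase $\nu$,
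\begin{equation}\label{sign}
\vartheta_t\ge\vartheta\quad\text{for }t>0,\qquad
\vartheta_t\le\vartheta\quad\text{for }t<0.
\end{equation}

Next we compare total masses. By \eqref{coarea} with $E=S_K$, the mass of
$\vartheta_t$ is $\nu(\partial K_t)$ for almost every $t$. Since
$B_{|t|}(0)\subset(|t|/b)K$, convexity shows that $K_t$ lies between $K$ and
$(1+t/b)K$, for either sign of $t$. Hence $\nu(\partial K_t)$ lies between
$\nu(\partial K)$ and $(1+t/b)^{d-1}\nu(\partial K)$. By \eqref{sign}, for
almost every $t\in(-b,b)$,
\[
\sup_H|\vartheta_t(H)-\vartheta(H)|
=|\nu(\partial K_t)-\nu(\partial K)|
\le\bigl|(1+t/b)^{d-1}-1\bigr|\,\nu(\partial K).
\]

For $\eps<b$ and a Borel set $C\subset\Sigma$ with sections
$C^s=\{(x,u):(x,u,s)\in C\}$, formula \eqref{coarea} now gives
\[
\frac{\mu_d(\tau_\eps^{-1}C)}{\eps}
=\int_{-1}^1\vartheta_{\eps s}(C^s)\dd s
=\int_{-1}^1\vartheta(C^s)\dd s+O(\eps)=M(C)+O(\eps),
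\]
uniformly in $C$. Using \eqref{dens} and then the boundedness of $q$, we get
\[
\frac{P(\tau_\eps^{-1}C)}{\eps}
=\frac1\eps\int_{\tau_\eps^{-1}C}q(\tau_\eps(z))\dd\mu_d(z)+o(1)
=M_p(C)+o(1),
\]
again uniformly in $C$. The case $C=\Sigma$ reads
$a_n/\eps_n\to M_p(\Sigma)\in(0,\infty)$, and all three assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Let $\cD=\{A\setminus A':A,A'\in\cF,\ \rho_n(A,A')\le\sigma\}$. Then
$nP(D)\le k\sigma^2$ for $D\in\cD$. Also,
$\omega_n(\cF,\sigma)\le2\sup_{D\in\cD}|z_n(D)|$, because
$z_n(A)-z_n(A')=z_n(A\setminus A')-z_n(A'\setminus A)$.

Take an independent copy $X_1',\dots,X_n'$ of the sample, with counts
$\Psi_n'$. For $0<\lambda\le1/2$, put
\[
U=\sup_{D\in\cD}\bigl\{|\Psi_n(D)-\Psi_n'(D)|
-\lambda\bigl(\Psi_n(D)+\Psi_n'(D)\bigr)\bigr\}.
\]
Let $\xi_1,\dots,\xi_n$ be independent fair signs, independent of both
samples, and interchange $X_i$ and $X_i'$ whenever $\xi_i=-1$. This turns $U$
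into a variable $U_\xi$ with the same law. It leaves $\Psi_n+\Psi_n'$
unchanged and replaces $\Psi_n(D)-\Psi_n'(D)$ by $\sum_i\xi_iy_i$, where
$y_i=1_D(X_i)-1_D(X_i')$. Write $\E_\xi$ for the average over the signs.
Since $\cosh y\le e^{y^2/2}$ and $\sum_iy_i^2\le\Psi_n(D)+\Psi_n'(D)$,
\[
\E_\xi\exp\Bigl(2\lambda\Bigl\{\pm\sum_i\xi_iy_i
-\lambda\bigl(\Psi_n(D)+\Psi_n'(D)\bigr)\Bigr\}\Bigr)\le1.
\]
The expression in braces depends on $D$ only through its trace on the two
samples. If $T$ of the $2n$ points fall in $\cV_{\eps_n}$, there are at most
$L^2(T+1)^{2r}$ such traces. Summing over these and over $\pm$ gives
$\E_\xi e^{2\lambda U_\xi}\le2L^2(T+1)^{2r}$. As $\E T=2k$, two applications
of Jensen's inequality yield
\[
2\lambda\,\E U\le\log(2L^2)+2r\,\E\log(T+1)\le2h.
\]

On the other hand, averaging over the second sample shows that, for every
$D\in\cD$,
\begin{align*}
\E(U\mid X_1,\dots,X_n)
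&\ge|\Psi_n(D)-nP(D)|-\lambda\bigl(\Psi_n(D)+nP(D)\bigr)\\
&\ge(1-\lambda)|\Psi_n(D)-nP(D)|-2\lambda nP(D)\\
&\ge\tfrac12\sqrt k\,|z_n(D)|-2\lambda k\sigma^2.
\end{align*}
Therefore
$\E\,\omega_n(\cF,\sigma)\le4h/(\lambda\sqrt k)+8\lambda\sigma^2\sqrt k$.
Take $1/\lambda=2+\sigma\sqrt{k/h}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
\emph{Nets.} We first choose a non-increasing function $N_n\ge1$ on $(0,1]$
and, for each $j\ge0$, a class $\cN_j$ of at most $2N_n(2^{-j})$ sets, such
that each $A\in\cC_n$ is within $\rho_n$-distance $2^{-j}$ of some
$\pi_jA\in\cN_j$.

For Theorem~\ref{th1}, put $N_n=N_{[\,],n}+\tilde N_{[\,],n}$. Cover $\cC_n$
by at most $N_n(2^{-j})$ brackets of size $2^{-j}$, let $\cN_j$ consist of
their endpoints, and let $\pi_jA$ be the lower endpoint of a bracket
containing $A$.

For Theorem~\ref{th2}, Sauer's lemma shows that $\cC_n$ has at most
$2(m+1)^{r-1}\le(m+1)^r$ traces on any $m\ge1$ points, and it has one trace
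on the empty set. Suppose that $N\ge2$ members of $\cC_n$ are at mutual
distances greater than $x\in(0,1]$. Draw $m=\lceil2x^{-2}\log N\rceil$
independent points from $P(\cdot\mid\cV_{\eps_n})$. Two given members have
the same trace on them with probability at most $(1-x^2)^m\le N^{-2}$, so for
some draw all $N$ traces differ. Thus
\[
N^{1/r}\le m+1\le2x^{-2}(1+\log N)\le4rx^{-2}N^{1/(2r)},
\]
that is, $N\le N_n(x):=(4r/x^2)^{2r}$. Let $\cN_j$ be a maximal subclass of
$\cC_n$ with mutual distances greater than $2^{-j}$.

In both cases, put $g_j=2^{-j}\sqrt{\log(8N_n(2^{-j}))}$ and, for $\ell\ge1$,
\[
G=G_{n,\ell}=\sum_{j\ge\ell}g_j
\le2\int_0^{2^{-\ell}}\sqrt{\log(8N_n(x))}\dd x.
\]
Then
\begin{equation}\label{G}
\lim_{\ell\to\infty}\limsup_{n\to\infty}G_{n,\ell}=0.
\end{equation}
This follows from \eqref{ent} and $N_n\le2N_{[\,],n}\tilde N_{[\,],n}$ in the
first case, and from the formula for $N_n$ in the second.

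\emph{The chain.} Fix $\ell$ with $\limsup_nG_{n,\ell}<\infty$. Since
$k\to\infty$ and $G>0$, for all large $n$ there is an integer $J>\ell$ with
\begin{equation}\label{J}
\sqrt k\le4^JG<4\sqrt k.
\end{equation}
For $\ell\le j\le J$, let $Z_j=\omega_n(\cN_{j-1}\cup\cN_j,\,3\cdot2^{-j})$.
Lemma~\ref{lem2} applies with $L=4N_n(2^{-j})$ and $h=4^jg_j^2$. By
\eqref{J}, $4^jg_j\le4^JG<4\sqrt k$, and so
\begin{equation}\label{link}
\E Z_j\le36g_j+\frac{8\cdot4^jg_j^2}{\sqrt k}\le68g_j.
\end{equation}
Join two sets $A,A'\in\cC_n$ with $\rho_n(A,A')\le2^{-\ell}$ by the chain
\[
A,\ \pi_JA,\ \dots,\ \pi_\ell A,\ \pi_\ell A',\ \dots,\ \pi_JA',\ A'.
\]
We have $\rho_n(\pi_jA,\pi_{j-1}A)\le3\cdot2^{-j}$, likewise for $A'$, and
$\rho_n(\pi_\ell A,\pi_\ell A')\le3\cdot2^{-\ell}$. Hence, if $R$ is a random
variable that bounds $|z_n(A)-z_n(\pi_JA)|$ for all $A\in\cC_n$, then
\begin{equation}\label{chain}
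\E\,\omega_n(\cC_n,2^{-\ell})\le2\,\E R+2\sum_{j=\ell}^J\E Z_j
\le2\,\E R+136G.
\end{equation}

\emph{The last link.} For Theorem~\ref{th1}, let
$\pi_JA=\underline A\subset A\subset\overline A$ be the chosen bracket. By
\eqref{J}, $nP(\overline A\setminus\underline A)\le k4^{-J}\le G\sqrt k$.
Since $\Psi_n$ and $P$ are monotone,
\[
-G\le z_n(A)-z_n(\underline A)\le z_n(\overline A)-z_n(\underline A)+G.
\]
So we may take $R=Z_J+G$, and $\E R\le69G$ by \eqref{link}.

For Theorem~\ref{th2}, we have $\pi_JA\in\cC_n$, so we may take
$R=\omega_n(\cC_n,2^{-J})$. Apply Lemma~\ref{lem2} with
$h=\log2+r\log(2k+1)$ and $\sigma^2=4^{-J}\le G/\sqrt k$. It gives
\[
\E R\le12\sqrt{Gh/\sqrt k}+8h/\sqrt k\le6G+14h/\sqrt k=6G+o(1).
\]

In either case, \eqref{chain} shows that
$\limsup_n\E\,\omega_n(\cC_n,2^{-\ell})\le274\limsup_nG_{n,\ell}$. The lemma
follows from \eqref{G}, because $\omega_n(\cC_n,\delta)$ is non-decreasing
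in $\delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
If $B,B'\in\cB_n\cup\cB$, then $\tau_n^{-1}B$ and $\tau_n^{-1}B'$ belong to
$\cC_n$, and their squared $\rho_n$-distance is
$Q_n(B\triangle B')\le\rho(B,B')^2+\beta_n$. Hence, for every $\delta\ge0$,
\begin{equation}\label{final}
\sup_{\substack{B,B'\in\cB_n\cup\cB\\ \rho(B,B')\le\delta}}|v_n(B)-v_n(B')|
\le\omega_n\Bigl(\cC_n,\sqrt{\delta^2+\beta_n}\Bigr).
\end{equation}
With $\delta=\gamma_n$, the right-hand side tends to $0$ in mean by
Lemmas~\ref{lem1} and~\ref{lem3}. This proves (a).

For (b), we use the following criterion
\cite[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{VW96}. Suppose that
$(\cB,\rho)$ is totally bounded, that the finite-dimensional distributions of
the bounded processes $v_n$ converge, and that
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P\Bigl(
\sup_{B,B'\in\cB,\ \rho(B,B')\le\delta}|v_n(B)-v_n(B')|>\eta\Bigr)=0
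\quad\text{for all }\eta>0.
\]
Then $v_n$ converges weakly in $\ell^\infty(\cB)$ to a process with the
limiting finite-dimensional distributions and with bounded, uniformly
$\rho$-continuous paths.

The first condition is part of \eqref{approx}. The third follows from
\eqref{final}, Lemmas~\ref{lem1} and~\ref{lem3}, and Markov's inequality. For
the second, let $f=\sum_jc_j1_{B_j}$ be a finite linear combination with
$B_j\in\cB$. Then $\sum_jc_jv_n(B_j)$ is a sum of $n$ independent centered
variables, each bounded by $2\sup|f|/\sqrt k\to0$. By Lemma~\ref{lem1}, its
variance is
\[
\int f^2\dd Q_n-a_n\Bigl(\int f\dd Q_n\Bigr)^2\to\int f^2\dd Q
=\sum_{i,j}c_ic_jQ(B_i\cap B_j).
\]
Lindeberg's theorem and the Cram\'er--Wold device now give convergence to the
finite-dimensional distributions of $W$. This proves (b).
\end{proof}

\end{document}
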